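\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\boF}{\mathbb F}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\HH}{HH}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Global dimension and Hochschild dimension]
{Finitely presented algebras of finite global dimension
and infinite Hochschild dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove a Higman embedding theorem for associative algebras that
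preserves homological dimensions.
 Any recursively presented algebra $A$ over a prime field embeds into
a finitely presented algebra $R$ such that, after any extension of
the ground field, each of the left, right, and weak global dimensions
and the Hochschild dimension of $R$ lies between the respective
dimension $d$ of $A$ and $\max(d,3)$.
 We deduce that over every field there is a finitely presented algebra
of global dimension~$3$ and infinite Hochschild dimension, with nonzero
Hochschild homology in all degrees~$\ge3$.
 More generally, for any integer $d\ge3$ and any $d\le h\le\infty$,
there is a finitely presented algebra of global dimension~$d$ and
Hochschild dimension~$h$.
 We also construct a finitely presented algebra of finite global
dimension over $\overline\boQ$ whose complexification has infinite
global dimension.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
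\medskip

 An algebra $R$ over a field has two basic homological dimensions.
 The \emph{global dimension} is the supremum of the projective
dimensions of $R$-modules, and the \emph{Hochschild dimension} is
the projective dimension of $R$ as a bimodule over itself.
 Finiteness of the first one is a noncommutative form of regularity.
 Finiteness of the second one is a weak form of smoothness.
 The global dimension never exceeds the Hochschild
dimension~\cite[Chapter~IX]{CE}.

 Over a perfect field, the two dimensions are finite simultaneously in
two classical situations.
 For finitely generated commutative algebras, this is the theorem that
regular varieties are smooth.
 For finite-dimensional algebras, it goes back to Eilenberg~\cite{Eil}
and Auslander~\cite{Aus}; see the survey~\cite[Section~3]{Cruz}.
 Some finiteness assumption is needed, since a field of infinite
transcendence degree has infinite Hochschild dimension~\cite{ERZ}.

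 The problem considered here is whether \emph{finite presentation} is
a sufficient assumption: does a finitely presented algebra of finite
global dimension over a perfect field have finite Hochschild dimension?
 To our knowledge, this has been open.
 The widest gap known to us among finitely presented algebras comes
from the work of McConnell and Pettit~\cite{MP}.
 A generic quantum torus of rank~$n$ has global dimension~$1$ and
Hochschild dimension~$n$ (see~\cite{Pir} for a survey).
 This gap is finite for each torus, and the construction needs a ground
field that is not algebraic over a finite field.

 We show that the answer is negative over every field.
 There is a finitely presented algebra $R$ over the prime field whose
extension of scalars to any field has global dimension~$3$ and nonzero
Hochschild homology in all degrees~$\ge3$.
 In particular, the tensor product of two finitely presented algebras
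of finite global dimension over an algebraically closed field can have
infinite global dimension.
 In fact, once the global dimension is at least~$3$, the inequality
mentioned above is the only relation between the two dimensions.
 See Theorem~\ref{main-theorem} and Corollary~\ref{tensor-cor}.
 Nor is finiteness of the global dimension of a finitely presented
algebra stable under extensions of algebraically closed fields
(Example~\ref{field-extension-example}).

 These results are obtained from a general embedding theorem.
 Higman~\cite{Hig} proved that a finitely generated, recursively
presented group embeds into a finitely presented one, and
Belyaev~\cite{Bel} proved the analogue for associative algebras.
 These theorems say nothing about homological dimensions.
 The closest earlier result that does is Sapir's theorem~\cite{Sap}:
a finitely generated group with a recursive aspherical presentation
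embeds into a group with a finite aspherical presentation.
 For recent work on the finiteness properties of Higman embeddings of
groups, see~\cite{FZ,BM}.

 Our Theorem~\ref{embedding-theorem} applies to an arbitrary recursively
presented algebra $A$, with no assumption on its dimension.
 It produces a finitely presented algebra $R$ containing $A$ (with
an idempotent of $R$ as the unit of $A$) such that the diagonal bimodule
of $R$ differs from the one induced from $A$ by a complex of projective
bimodules of length~$3$.
 We call such extensions \emph{thin}.
 It is shown in Section~\ref{thin-secn} that they preserve the global
dimensions, the Hochschild dimension, and the Hochschild homology above
degree~$3$, as well as the singularity category.

 The proof uses two results from group theory, namely Higman's theorem
and the construction of Rips~\cite{Rips}.
 With their help, a finitely generated algebra is made to act freely,
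by endomorphisms, on a finitely presented module over a group of
cohomological dimension~$\le2$.
 Then we adjoin a one-sided inverse to a generator of this module.
 The infinitely many relations of the algebra become consequences of
the finitely many relations of the module.
 This last step is an analogue for modules of Higman's ``rope
trick''~\cite[Section~IV.7]{LS}.
 Its effect on homological dimensions is computed in
Section~\ref{universal-secn}, by the method of universal ring
constructions of Bergman and Dicks~\cite{Berg,BD}.

 Let us say what is \emph{not} proved here.
 We do not know whether finite global dimension implies finite
Hochschild dimension for finitely presented algebras of global
dimension~$1$ or~$2$, or for algebras whose diagonal bimodule is of
type~$\mathrm{FP}_\infty$.
 The related question whether a regular proper DG-algebra over
a perfect field is smooth (in the terminology of~\cite{Orl}) is not
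answered either.

\section{Thin Extensions of Algebras} \label{thin-secn}

\subsection{Conventions}
 All algebras are associative and unital.
 In Sections~\ref{thin-secn} and~\ref{universal-secn} we work over
an arbitrary field~$k$, and $\ot$ means~$\ot_k$.
 An $A$-bimodule is a module over $A^e=A\ot A^\op$.
 The Hochschild dimension of $A$ is denoted by $\Hdim A$, and
the Hochschild homology by $\HH_i(A)=\Tor_i^{A^e}(A,A)$.
 The symbol $\gd$ stands for any one of the left, the right, or
the weak global dimension, the same one throughout each formula.

 A complex of modules is said to be of \emph{length~$\le n$} if it is
isomorphic in the derived category to a complex of projective modules
$0\rarrow P_n\rarrow\dotsb\rarrow P_0\rarrow0$, with $P_i$ in
the homological degree~$i$.
 If the first and the third terms of a distinguished triangle have
length~$\le n$, then so does the second one.
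 By the octahedron axiom, the class of morphisms whose cones have
length~$\le n$ is closed under composition.

\subsection{The definition}
 Let $A$ be an algebra and $n\ge1$ be an integer.
 An \emph{$n$-thin extension} of $A$ is an algebra $R$ with
an idempotent $e\in R$ and a unital homomorphism $A\rarrow eRe$
satisfying the following conditions:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $Re$ is a projective right $A$-module and $eR$ is a projective
left $A$-module;
\item the map $A\rarrow eRe$ is injective, and its cokernel is
a projective $A$-bimodule;
\item the cone of the multiplication map $Re\ot_AeR\rarrow R$ is
a complex of $R$-bimodules of length~$\le n$.
\end{enumerate}
 These conditions are preserved by extensions of the ground field and
by the passage to the opposite algebras.

 Condition~(i) implies that the two functors
\begin{equation} \label{bimodule-functors}
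 Y\longmapsto Re\ot_AY\ot_AeR \qquad\text{and}\qquad X\longmapsto eXe
\end{equation}
between the categories of $A$-bimodules and $R$-bimodules are exact and
take projectives to projectives.
 Similarly, for any algebra $C$, the functors
\begin{equation} \label{module-functors}
 Y\longmapsto Re\ot_AY \qquad\text{and}\qquad X\longmapsto eX
\end{equation}
between the categories of left modules over $A\ot C$ and $R\ot C$ are
exact and take projectives to projectives.
 As they commute with direct limits, they also take flat modules to
flat modules.

\begin{lem} \label{composition-lemma}
 If $B$ is an $n$-thin extension of $A$ and $R$ is an $n$-thin
extension of $B$, then $R$ is an $n$-thin extension of~$A$.
\end{lem}

\begin{proof}
 Let $e\in B$ and $e'\in R$ be the two idempotents.
 We identify $B$ with a subalgebra of $e'Re'$, so that $e\in R$.
 The module $Re=Re'\ot_BBe$ is projective over $A$, since $Re'$ is
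projective over $B$ and $Be$ is projective over~$A$.
 The same applies to~$eR$.
 Write $e'Re'=B\oplus P$ with a projective $B$-bimodule~$P$.
 Then $eRe=eBe\oplus ePe$, and $ePe$ is a projective $A$-bimodule.
 This proves~(ii).
 Finally, the multiplication map is the composition
$$
 Re'\ot_B(Be\ot_AeB)\ot_Be'R\rarrow Re'\ot_Be'R\rarrow R.
$$
 The cone of the second map has length~$\le n$ by assumption.
 The cone of the first one is obtained from a complex of $B$-bimodules
of length~$\le n$ by an exact functor that preserves projectives.
\end{proof}

\subsection{Comparison of dimensions}
 We denote by $\mathsf D_{\mathsf{sg}}(A)$ the (big) singularity
category of $A$, that is, the quotient of the bounded derived category
of all left $A$-modules by the bounded complexes of projectives.

\begin{prop} \label{comparison-prop}
 Let $R$ be an $n$-thin extension of~$A$.  Then \par
\textup{(a)} $\Hdim A\le\Hdim R\le\max(\Hdim A,\,n)$; \par
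\textup{(b)} for any algebra $C$, one has
$$
 \gd(A\ot C)\le\gd(R\ot C)\le\max\bigl(\gd(A\ot C),\ n+\gd C\bigr);
$$ \par
\textup{(c)} there are maps\/ $\HH_i(A)\rarrow\HH_i(R)$, which are
injective for $i=n$ and bijective for $i>n$; \par
\textup{(d)} the triangulated categories\/
$\mathsf D_{\mathsf{sg}}(A)$ and\/ $\mathsf D_{\mathsf{sg}}(R)$ are
equivalent.
\end{prop}

\begin{proof}
 By~(ii), we have $eRe=A\oplus P$ with a projective $A$-bimodule~$P$.
 By~(iii), there is a distinguished triangle of $R$-bimodules
\begin{equation} \label{basic-triangle}
 Re\ot_AeR\rarrow R\rarrow K\rarrow (Re\ot_AeR)[1],
\end{equation}
where $K$ is a complex of projective bimodules in the homological
degrees from $0$ to~$n$.

 Part~(a): in view of the properties of
the functors~\eqref{bimodule-functors}, the $A$-bimodule $eRe$ has
projective dimension~$\le\Hdim R$, and the $R$-bimodule $Re\ot_AeR$
has projective dimension~$\le\Hdim A$.
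 The first fact gives the lower bound.
 The second one, together with~\eqref{basic-triangle}, gives the upper
bound.

 Part~(b): by symmetry, it is enough to consider left modules.
 Any $A\ot C$-module $Y$ is a direct summand of $e(Re\ot_AY)$.
 So the lower bound follows from the properties of
the functors~\eqref{module-functors}.
 Now let $X$ be a left $R\ot C$-module.
 All the bimodules in~\eqref{basic-triangle} are projective as right
$R$-modules, so we get a distinguished triangle
\begin{equation} \label{module-triangle}
 Re\ot_AeX\rarrow X\rarrow K\ot_RX\rarrow(Re\ot_AeX)[1].
\end{equation}
 The projective dimension of the first term is at most that of $eX$
over $A\ot C$.
 The terms of the complex $K\ot_RX$ are direct summands of direct sums
of copies of $R\ot X$, so their projective dimensions are at most that
of $X$ over~$C$.
 The same holds for the flat dimensions.
 This proves the upper bound.

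 Part~(c): let $Y_\bullet$ be a projective bimodule resolution of~$A$.
 Then $Re\ot_AY_\bullet\ot_AeR$ is a projective resolution of
$Re\ot_AeR$, and its tensor product with $R$ over $R^e$ is
$eRe\ot_{A^e}Y_\bullet$.
 Hence
$$
 \Tor_i^{R^e}(R,\,Re\ot_AeR)\simeq\Tor_i^{A^e}(A\oplus P,\,A)
 =\HH_i(A) \qquad\text{for $i>0$.}
$$
 The complex $R\ot_{R^e}K$ has no homology in the degrees~$>n$.
 It remains to use the long exact sequence induced
by~\eqref{basic-triangle}.

 Part~(d): the functors~\eqref{module-functors} for $C=k$ induce
functors between the singularity categories.
 The natural map $Y\rarrow eRe\ot_AY$ is injective with the projective
cokernel $P\ot_AY$.
 By~\eqref{module-triangle}, the cone of the natural map
$Re\ot_AeX\rarrow X$ is a bounded complex of projectives.
 So the two induced functors are mutually inverse.
\end{proof}

\section{A Universal Construction} \label{universal-secn}

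\subsection{The construction}
 Suppose that we are given
\begin{itemize}
\item two algebras $A$ and $T$, and an $A$-$T$-bimodule $M$;
\item a left $A$-submodule $L\subset M$ such that both $L$ and $M/L$
are projective $A$-modules;
\item a homomorphism of left $A$-modules $\phi\colon L\rarrow A$.
\end{itemize}
 Consider the triangular matrix algebra with its two diagonal
idempotents,
$$
 \Lambda=\begin{pmatrix}A&M\\0&T\end{pmatrix},\qquad
 e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=1-e.
$$
 We have $\Lambda e=e\Lambda e=A$, \ $e\Lambda f=M$, and
$f\Lambda=f\Lambda f=T$.
 Any left $A$-module is a left $\Lambda$-module via the projection
$\Lambda\rarrow A$.
 Since $A=\Lambda e$, projective $A$-modules remain projective
over~$\Lambda$.
 In particular, $L\subset M\subset\Lambda f$ are projective left
$\Lambda$-modules.
 Put $N=\Lambda f/L$, so that $eN=M/L$.

 We denote by $R=R(A,T,M,L,\phi)$ the algebra obtained by adjoining to
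$\Lambda$ one generator~$s$ with the relations
\begin{equation} \label{s-relations}
 s=fse \qquad\text{and}\qquad ls=\phi(l)\quad\text{for all $l\in L$}.
\end{equation}
 Thus a left $R$-module is a left $\Lambda$-module $X$ with a linear
map $s\colon eX\rarrow fX$ such that $l\,s(x)=\phi(l)x$ for all
$l\in L$ and $x\in eX$.

\subsection{The filtration}
 Let $R_j\subset R$ be the span of all the products of elements of
$\Lambda$ and at most $j$ letters~$s$.
 This is an exhaustive filtration of $R$ by $\Lambda$-subbimodules; we
put $R_{-1}=0$.
 Consider the $\Lambda$-bimodules
$$
 G_0=\Lambda \qquad\text{and}\qquad
 G_j=N\ot(M/L)^{\ot(j-1)}\ot e\Lambda \quad\text{for $j\ge1$}.
$$
 By~\eqref{s-relations}, the rule
$\bar\lambda_0\ot\dotsb\ot\bar\lambda_{j-1}\ot\lambda_j\longmapsto
\lambda_0s\lambda_1s\dotsm s\lambda_j$ defines surjective bimodule maps
$G_j\rarrow R_j/R_{j-1}$.

\begin{lem} \label{filtration-lemma}
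 The maps $G_j\rarrow R_j/R_{j-1}$ are isomorphisms for all $j\ge0$.
\end{lem}

\begin{proof}
 We construct a chain of left $\Lambda$-modules
$0=X_{-1}\subset X_0\subset X_1\subset\dotsb$, starting with
$X_0=\Lambda$.
 Given $X_j$, choose a vector subspace $V_j\subset eX_j$ complementary
to $eX_{j-1}$.
 Define $X_{j+1}$ as the pushout of the inclusion
$L\ot V_j\rarrow\Lambda f\ot V_j$ along the $\Lambda$-module map
$L\ot V_j\rarrow X_j$ taking $l\ot v$ to $\phi(l)v$.
 Then $X_j$ is a submodule of $X_{j+1}$, with the quotient $N\ot V_j$.
 Since $V_0=e\Lambda$ and $V_{j+1}\simeq eN\ot V_j$, we obtain
isomorphisms $X_j/X_{j-1}\simeq G_j$.

 Put $X=\bigcup_jX_j$, so $eX=\bigoplus_jV_j$.
 For $v\in V_j$, let $s(v)\in fX_{j+1}$ be the image of $f\ot v$.
 Then $l\,s(v)=\phi(l)v$ by construction, so $X$ is an $R$-module.
 The map $s$ takes $eX_j$ into $X_{j+1}$, and the induced map
$V_j\simeq eX_j/eX_{j-1}\rarrow X_{j+1}/X_j=N\ot V_j$ is
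$v\longmapsto\bar f\ot v$.
 It follows by induction that the action on the element $1\in X_0$
takes $R_j$ into $X_j$, and that the composition
$G_j\rarrow R_j/R_{j-1}\rarrow X_j/X_{j-1}\simeq G_j$ is the identity.
 So the first map is injective.
\end{proof}

\begin{cor} \label{projectivity-cor}
 The algebra $R$ is a projective right $\Lambda$-module.
 The homomorphism $A\rarrow eRe$ satisfies
conditions~\textup{(i)} and~\textup{(ii)}.
\end{cor}

\begin{proof}
 A module with an exhaustive increasing filtration, indexed by
the nonnegative integers, is projective if all the successive quotients
are.
 Now the $G_j$ are projective right $\Lambda$-modules, and the $G_je$
are free right $A$-modules.
 The left $A$-modules $eG_j$ are projective, since $eG_0=A\oplus M$,
while for $j\ge1$ they are direct sums of copies of~$M/L$.
 Finally, $eG_0e=A$, and for $j\ge1$ the bimodule $eG_je$ is a direct
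sum of copies of the projective bimodule $(M/L)\ot A$.
\end{proof}

\subsection{The diagonal bimodule}
 Let $\Omega$ be the kernel of the multiplication map
$R\ot_\Lambda R\rarrow R$.

\begin{lem} \label{differentials-lemma}
 The $R$-bimodule\/ $\Omega$ is isomorphic to $(R\ot_\Lambda N)\ot eR$.
 Its projective dimension does not exceed\/~$1$.
\end{lem}

\begin{proof}
 For an $R$-bimodule $X$, the bimodule maps $\Omega\rarrow X$
correspond to the derivations $R\rarrow X$ vanishing on~$\Lambda$.
 By~\eqref{s-relations}, such a derivation is determined by its value
$x$ on~$s$, which can be any element $x\in fXe$ with $Lx=0$.
 These elements also correspond to the bimodule maps
$(Rf/RL)\ot eR\rarrow X$.
 As $Rf/RL=R\ot_\Lambda N$, the first assertion follows from
the Yoneda lemma.
 Since $R$ is a flat right $\Lambda$-module, the sequence
$$
 0\rarrow(R\ot_\Lambda L)\ot eR\rarrow Rf\ot eR\rarrow
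 (R\ot_\Lambda N)\ot eR\rarrow0
$$
is exact.
 Its first two terms are projective bimodules.
\end{proof}

\begin{prop} \label{construction-thin-prop}
 Assume that\/ $\Hdim T\le n$, where $n\ge1$.
 Then $R(A,T,M,L,\phi)$ is an $(n+1)$-thin extension of~$A$.
\end{prop}

\begin{proof}
 It remains to check condition~(iii).
 Decompose the multiplication map as
$$
 Re\ot_AeR\overset\alpha\rarrow R\ot_\Lambda R\overset\beta\rarrow R.
$$
 The cone of $\beta$ is $\Omega[1]$, which has length~$\le2$ by
Lemma~\ref{differentials-lemma}.
 So it suffices to show that the cone of $\alpha$ has
length~$\le n+1$.

 We view $T$-bimodules as $\Lambda$-bimodules via the projection
$\Lambda\rarrow T$.
 The exact sequence
$$
 0\rarrow M\ot f\Lambda\rarrow\Lambda f\ot f\Lambda\rarrow T\ot T
 \rarrow0
$$
shows that any projective $T$-bimodule has projective dimension~$\le1$
over~$\Lambda^e$.
 Hence $T$ has a projective $\Lambda$-bimodule resolution $P_\bullet$
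of length~$\le n+1$.

 The kernel of $\Lambda\rarrow T$ is
$e\Lambda=\Lambda e\ot_Ae\Lambda$.
 Applying the exact functor $R\ot_\Lambda{-}$, we obtain an exact
sequence of $R$-$\Lambda$-bimodules
$$
 0\rarrow Re\ot_Ae\Lambda\rarrow R\rarrow R\ot_\Lambda T\rarrow0.
$$
 By Corollary~\ref{projectivity-cor}, its first two terms are
projective right $\Lambda$-modules.
 The complex $R\ot_\Lambda P_\bullet$ is another resolution of
$R\ot_\Lambda T$ by $R$-$\Lambda$-bimodules that are projective
over~$\Lambda$.
 Both the resolutions can be used to compute
$(R\ot_\Lambda T)\ot_\Lambda^{\mathbb L}R$ in the derived category of
$R$-bimodules.
 The first one gives the cone of~$\alpha$.
 The second one gives $R\ot_\Lambda P_\bullet\ot_\Lambda R$, which is
a complex of projective $R$-bimodules of length~$\le n+1$.
\end{proof}

\section{Embedding Theorem} \label{embedding-secn}

 From now on, $\boF$ is a prime field, that is, $\boQ$ or~$\boF_p$.
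 An $\boF$-algebra is called \emph{recursively presented} if it can be
defined by generators $a_0$, $a_1$,~\dots\ (finitely or infinitely many)
and a recursively enumerable set of relations.
 In this case, the set of all noncommutative polynomials in
the generators that vanish in the algebra is recursively enumerable.

\subsection{Reduction to finitely many generators}
 The idea of encoding a sequence of generators by the words $xy^js$
is a variant of Mal'cev's embedding of countably generated
algebras into two-generator ones~\cite{Mal}.

\begin{lem} \label{finitely-generated-lemma}
 Any recursively presented\/ $\boF$-algebra $A$ has a\/ $2$-thin
extension that is finitely generated and recursively presented.
\end{lem}

\begin{proof}
 We can assume that the generators $a_j$ are indexed by all $j\ge0$.
 Put $T=\boF[y]$, and let $M=A\ot T$ be the free $A$-$T$-bimodule with
one generator~$x$.
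 As a left $A$-module, $M$ is free with the basis $xy^j$, \,$j\ge0$.
 Put $L=M$ and $\phi(xy^j)=a_j$.
 Since $\Hdim T=1$, the algebra $B=R(A,T,M,L,\phi)$ is a $2$-thin
extension of $A$ by Proposition~\ref{construction-thin-prop}.

 We have $a_j=xy^js$ in~$B$.
 Eliminating the $a_j$, we see that $B$ is generated by $e$, $x$, $y$,
and~$s$.
 The defining relations are $e^2=e$, \ $x=exf$, \ $y=fyf$, \ $s=fse$
(where $f=1-e$), together with the relations of $A$ in which $xy^js$
is substituted for~$a_j$ and $e$~is substituted for~$1$.
\end{proof}

\subsection{Row vectors as a module over the elementary group}
 Let $B$ be an $\boF$-algebra generated by a finite set $\Sigma$
containing~$1$.
 Denote by $B_0\subset B$ the subring generated by $\Sigma$; then
$B=B_0\ot_\boZ\boF$.
 Let $\Gamma\subset GL_4(B)$ be the subgroup generated by
the elementary matrices $E_{ij}(a)$, where $i\ne j$ and $a\in B_0$.
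 These matrices satisfy the classical Steinberg relations
\begin{alignat}{2}
 E_{ij}(a)E_{ij}(b)&=E_{ij}(a+b), \label{St1} \\
 E_{ij}(a)E_{pq}(b)&=E_{pq}(b)E_{ij}(a)
 &\quad&\text{if $j\ne p$ and $q\ne i$}, \label{St2} \\
 E_{ij}(a)E_{jl}(b)&=E_{jl}(b)E_{ij}(a)E_{il}(ab)
 &\quad&\text{if $i$, $j$, $l$ are distinct}. \label{St3}
\end{alignat}
 By~\eqref{St1} and~\eqref{St3}, the group $\Gamma$ is generated by
the finitely many matrices $E_{ij}(x)$ with $x\in\Sigma$.
 The space of row vectors $B^4$ is a $B$-$\boF[\Gamma]$-bimodule.
 We denote its standard basis by $\epsilon_1$,~\dots,~$\epsilon_4$.

\begin{lem} \label{row-vectors-lemma}
 The right\/ $\boF[\Gamma]$-module $B^4$ is finitely presented and
generated by~$\epsilon_1$.
\end{lem}

\begin{proof}
 Let $W$ be the right $\boF[\Gamma]$-module with the generators
$v_1$,~\dots,~$v_4$ and the finitely many relations
$$
 v_iE_{pq}(x)=v_i \quad(p\ne i,\ x\in\Sigma), \qquad
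 v_iE_{ij}(1)=v_i+v_j.
$$
 There is a module map $\pi\colon W\rarrow B^4$ taking $v_i$
to~$\epsilon_i$.
 We will show that it is bijective.

 First of all, $v_iE_{pq}(a)=v_i$ for all $p\ne i$ and all $a\in B_0$.
 Indeed, the elements $a$ satisfying all these equations form
an additive subgroup containing~$\Sigma$.
 This subgroup is closed under multiplication: for
$r\notin\{i,p,q\}$, the matrix $E_{pq}(ab)$ is a commutator of
$E_{pr}(a)$ and $E_{rq}(b)$.

 Let $i$, $l$, $j$ be distinct.
 Applying both sides of the equation
$E_{il}(1)E_{lj}(a)=E_{lj}(a)E_{il}(1)E_{ij}(a)$ to~$v_i$, we get
$v_i+v_lE_{lj}(a)=v_iE_{ij}(a)+v_l$.
 So the element
$$
 v_j(a)=v_iE_{ij}(a)-v_i
$$
does not depend on the choice of $i\ne j$.
 Notice that $v_j(1)=v_j$.
 Given $p\ne j$ and $q\ne p$, we can choose $i\notin\{j,p,q\}$.
 Then $E_{pq}(b)$ fixes $v_i$ and commutes with $E_{ij}(a)$
by~\eqref{St2}.
 Hence
\begin{equation} \label{action-one}
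 v_j(a)E_{pq}(b)=v_j(a) \qquad\text{for $p\ne j$}.
\end{equation}
 Applying~\eqref{St1} to~$v_i$ and using~\eqref{action-one}, we obtain
$v_j(a+b)=v_j(a)+v_j(b)$.
 Applying~\eqref{St3} to~$v_i$ in the same way, we obtain
\begin{equation} \label{action-two}
 v_j(a)E_{jl}(b)=v_j(a)+v_l(ab).
\end{equation}

 Thus the rule $(a_1,\dotsc,a_4)\longmapsto\sum_jv_j(a_j)$ defines
an additive map $B_0^4\rarrow W$, which is $\Gamma$-equivariant
by~\eqref{action-one} and~\eqref{action-two}.
 It extends to an $\boF[\Gamma]$-module map
$\sigma\colon B^4\rarrow W$.
 This map is surjective, because its image contains the generators, and
$\pi\sigma$ is the identity.
 So $\pi$ is an isomorphism.
 Finally, $\epsilon_j=\epsilon_1E_{1j}(1)-\epsilon_1$ for $j\ne1$.
\end{proof}

\subsection{A finitely presented module in dimension two}
 We will use the following two theorems.
\begin{itemize}
\item (Higman~\cite{Hig})
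 Any finitely generated group with a recursively enumerable set of
defining relations is a subgroup of a finitely presented group.
\item (Rips~\cite{Rips})
 For any finitely presented group $G$, there is a surjective
homomorphism $H\rarrow G$ with a finitely generated kernel, where $H$
has a finite presentation satisfying the small cancellation condition
$C'(1/6)$ in which no relator is a proper power.
\end{itemize}
 Such a presentation is aspherical~\cite{Lyn}, so the group $H$ has
cohomological dimension~$\le2$.
 Inducing a resolution of the trivial module along the diagonal
embedding $H\rarrow H\times H$, one sees that $\Hdim\boF[H]\le2$.

\begin{prop} \label{bimodule-prop}
 Let $B$ be a finitely generated, recursively presented\/
$\boF$-algebra.
 Then there exist a finitely presented\/ $\boF$-algebra $T$ with\/
$\Hdim T\le2$, a $B$-$T$-bimodule $M$, and an element $m\in M$ such that
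\par
\textup{(a)} $M$ is a free left $B$-module with a basis containing~$m$;
\par
\textup{(b)} $M=mT$, and the annihilator of~$m$ is a finitely generated
right ideal in~$T$.
\end{prop}

\begin{proof}
 A word in the generators of $\Gamma$ is trivial if and only if sixteen
noncommutative polynomials, computable from the word, vanish in~$B$.
 So the set of all such words is recursively enumerable.
 Choose a finitely presented group $G\supset\Gamma$ and a surjection
$H\rarrow G$ as above.
 Put
$$
 T=\boF[H], \qquad M=B^4\ot_{\boF[\Gamma]}\boF[G], \qquad
 m=\epsilon_1\ot1.
$$
 As a left $B$-module, $M$ is the direct sum of copies of $B^4$ indexed
by the cosets of $\Gamma$ in~$G$.
 This proves~(a).
 By Lemma~\ref{row-vectors-lemma}, we have $M=m\,\boF[G]$, and
the annihilator of $m$ in $\boF[G]$ is a finitely generated right ideal.
 If $g_1$,~\dots,~$g_r$ generate the kernel of $H\rarrow G$ as a group,
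then the elements $g_i-1$ generate the kernel of $T\rarrow\boF[G]$ as
a right ideal.
 This proves~(b).
\end{proof}

\subsection{Embedding theorem}

\begin{thm} \label{embedding-theorem}
 Any recursively presented\/ $\boF$-algebra $A$ has a finitely
presented\/ $3$-thin extension~$R$.
 Consequently, for any field $k\supset\boF$, the $k$-algebras
$A_k=A\ot_\boF k$ and $R_k=R\ot_\boF k$ satisfy
\begin{gather*}
 \gd A_k\le\gd R_k\le\max(\gd A_k,\,3), \\
 \Hdim A_k\le\Hdim R_k\le\max(\Hdim A_k,\,3).
\end{gather*}
 Moreover, $\HH_i(A_k)$ embeds into\/ $\HH_i(R_k)$ for $i=3$ and is
isomorphic to it for $i>3$, and the singularity categories of $A_k$ and
$R_k$ are equivalent.
\end{thm}

\begin{proof}
 All the assertions follow from the first one by
Proposition~\ref{comparison-prop}.
 By Lemmas~\ref{composition-lemma} and~\ref{finitely-generated-lemma},
it suffices to prove the first assertion for a recursively presented
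algebra $B$ with a finite generating set~$\Sigma$.

 Choose $T$, $M$, and~$m$ as in Proposition~\ref{bimodule-prop}.
 Put $L=Bm$ and $\phi(bm)=b$.
 Both $L$ and $M/L$ are free $B$-modules.
 By Proposition~\ref{construction-thin-prop}, the algebra
$R=R(B,T,M,L,\phi)$ is a $3$-thin extension of~$B$.
 It is obtained from the triangular matrix algebra $\Lambda$ by
adjoining an element $s=fse$ with the single relation $ms=e$.
 Let us show that $R$ is finitely presented.

 Choose generators $r_1$,~\dots,~$r_p$ of the annihilator of $m$
in~$T$.
 For every $x\in\Sigma$, choose $t_x\in T$ such that $xm=mt_x$ in~$M$.
 Let $R'$ be the algebra generated by
\begin{itemize}
\item an idempotent~$e$, with $f=1-e$;
\item a finite set of generators of $T$, lying in $fR'f$ and subject to
a finite set of defining relations of $T$, with $f$ as the unit;
\item elements $m\in eR'f$, \ $s\in fR'e$, and $x\in eR'e$ for
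$x\in\Sigma$,
\end{itemize}
with the additional relations
$$
 mr_i=0, \qquad xm=mt_x, \qquad ms=e.
$$
 The algebra $R'$ is finitely presented, and there is an obvious
homomorphism $R'\rarrow R$.
 We construct the inverse one.

 Let $P$ be a noncommutative polynomial in the variables $x\in\Sigma$.
 We write $P(x)$ for its value in $B$ or in $eR'e$, and $P(t)\in T$ for
its value on the elements~$t_x$.
 The equations $xm=mt_x$ imply that $P(x)m=mP(t)$, both in $M$ and
in~$R'$.
 Suppose that $P(x)=0$ in~$B$.
 Then $mP(t)=0$ in $M$, so $P(t)\in\sum_ir_iT$.
 Therefore, in the algebra $R'$ we have
$$
 P(x)=P(x)ms=mP(t)s=0.
$$
 So we obtain a homomorphism $B\rarrow eR'e$.
 We also have a homomorphism $T\rarrow fR'f$ and a right $T$-module map
$M=T/\sum_ir_iT\rarrow eR'f$ taking $m$ to~$m$.
 The latter map is $B$-linear in view of the relations $xm=mt_x$.
 These three maps form a homomorphism $\Lambda\rarrow R'$, which extends
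to $R$ since $ms=e$ in~$R'$.
 The two homomorphisms between $R$ and $R'$ are mutually inverse on
the generators.
\end{proof}

\section{Global Dimension and Hochschild Dimension}

\subsection{Quantum tori}
 Let $\kappa$ be a field and $q_{ij}\in\kappa^*$, \,$1\le i<j\le n$, be
some elements.
 The related \emph{quantum torus} is the $\kappa$-algebra generated by
invertible elements $x_1$,~\dots,~$x_n$ with the relations
$x_ix_j=q_{ij}x_jx_i$.
 We will use the following theorem (see also~\cite[Theorem~A]{Bro}).
\begin{itemize}
\item (McConnell and Pettit~\cite[Corollary~3.10]{MP})
 If $n\ge1$ and the elements $q_{ij}$ are multiplicatively independent,
then the quantum torus has global dimension~$1$.
\end{itemize}

 If $\boF=\boQ$, we put $F=\boQ$ and $\varepsilon=0$.
 If $\boF=\boF_p$, we put $F=\boF_p(t)$ and $\varepsilon=1$.
 Choose a computable family $(q_{ij})_{1\le i<j}$ of pairwise distinct
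prime numbers in the first case, and of pairwise distinct monic
irreducible polynomials in~$t$ in the second one.
 For every integer $h\ge2$, denote by $Q_h$ the quantum torus over $F$
with $n=h-\varepsilon$ generators and the parameters~$q_{ij}$.
 We consider $Q_h$ as an algebra over~$\boF$.
 The algebras $Q_h$ are recursively presented, uniformly in~$h$.

\begin{lem} \label{torus-lemma}
 For any field $k\supset\boF$, the $k$-algebra $U=Q_h\ot_\boF k$ has
the following properties: \par
\textup{(a)} $\gd U\le2$; \par
\textup{(b)} $\Hdim U=h$ and\/ $\HH_h(U)\ne0$.
\end{lem}

\begin{proof}
 Part~(a): the ring $S=F\ot_\boF k$ is either $k$ or a localization
of~$k[t]$.
 The algebra $U=Q_h\ot_FS$ is an iterated skew Laurent extension
of~$S$.
 So it is two-sided Noetherian, its three global dimensions
coincide~\cite{Aus}, and it suffices to bound the flat dimensions of
left $U$-modules.
 Let $\kappa$ be either the fraction field $S'$ of $S$ or its residue
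field at a maximal ideal.
 Then $\kappa$ is an extension of $F$, so the $q_{ij}$ are
multiplicatively independent in~$\kappa$.
 Hence $U\ot_S\kappa$ has global dimension~$1$.

 It follows that modules over $U\ot_SS'$ have flat dimension~$\le1$
over~$U$.
 Any prime element $\pi\in S$ is a central nonzero-divisor in $U$, so
modules over $U/\pi U$ have flat dimension~$\le2$ over~$U$.
 Passing to extensions and direct limits, we get the same bound for all
the $U$-modules that are torsion over~$S$.
 For any $U$-module $X$, the map $X\rarrow X\ot_SS'$ has $S$-torsion
kernel and cokernel.
 So its image has flat dimension~$\le1$, and $X$ has flat
dimension~$\le2$.

 Part~(b): it suffices to show that $Q=Q_h$ has Hochschild
dimension~$\le h$ over $\boF$ and that $\HH_h(Q)\ne0$, as both
the properties are preserved by field extensions.
 Put $D=Q\ot_FQ^\op$.
 The elements $x_i\ot x_i^{-1}\in D$ commute with each other and
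generate a copy of the group algebra $F[\boZ^n]$.
 The algebra $D$ is free over this subalgebra, and the $D$-module $Q$
is induced from the trivial module~$F$.
 So $Q$ has projective dimension~$\le n$ over $D$, and
$$
 \Tor^D_n(Q,Q)=H_n(\boZ^n,Q),
$$
where $\boZ^n$ acts on $Q$ by conjugation.
 The monomials are eigenvectors for this action, so the trivial module
$F\cdot1$ is a direct summand of~$Q$.
 Hence $\Tor^D_n(Q,Q)\ne0$.
 This finishes the proof in characteristic~$0$, where $D=Q^e$.

 In characteristic~$p$, the algebra $Q^e=Q\ot_\boF Q^\op$ is free over
its central subring $F\ot_\boF F$, which is a domain.
 So $z=t\ot1-1\ot t$ is a central nonzero-divisor in $Q^e$, and
$Q^e/(z)=D$.
 Therefore, $\Hdim Q\le n+1=h$.
 The change-of-rings spectral sequence converging to
$\Tor_*^{Q^e}(Q,Q)$ has two nonzero rows, both equal to
$\Tor^D_*(Q,Q)$.
 Its corner term gives $\HH_{n+1}(Q)\simeq\Tor_n^D(Q,Q)\ne0$.
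\end{proof}

 Let $Q_\infty$ be the $\boF$-algebra obtained by adjoining a unit to
the nonunital algebra $\bigoplus_{h\ge2}Q_h$.
 It is recursively presented.

\begin{lem} \label{infinite-sum-lemma}
 For any field $k\supset\boF$, the $k$-algebra
$U=Q_\infty\ot_\boF k$ satisfies\/ $\gd U\le2$ and\/ $\HH_i(U)\ne0$ for
all $i\ge2$.
 In particular, $\Hdim U=\infty$.
\end{lem}

\begin{proof}
 The units $u_h$ of the algebras $Q_h$ are orthogonal central
idempotents in~$U$.
 The ideal $I=\bigoplus_hu_hU$ is a projective $U$-module, and $U/I=k$.
 Let $X$ be a left or right $U$-module.
 Its submodule $\bigoplus_hu_hX$ has projective dimension~$\le2$ by
Lemma~\ref{torus-lemma}(a).
 The quotient is a direct sum of copies of $U/I$, so it has projective
dimension~$\le1$.
 This proves the first assertion.
 The second one follows from Lemma~\ref{torus-lemma}(b), because
$Q_i\ot_\boF k$ is a direct factor of the algebra~$U$.
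\end{proof}

\subsection{Main theorem}

\begin{thm} \label{main-theorem}
 Let\/ $\boF$ be a prime field, let $d\ge3$ be an integer, and let
$d\le h\le\infty$.
 Then there exists a finitely presented\/ $\boF$-algebra $R$ such that,
for every field $k\supset\boF$, \par
\textup{(a)} the left, right, and weak global dimensions of $R_k$ are
equal to~$d$; \par
\textup{(b)} the Hochschild dimension of the $k$-algebra $R_k$ is equal
to~$h$; \par
\textup{(c)} if $h=\infty$, then\/ $\HH_i(R_k)\ne0$ for all $i\ge3$.
\end{thm}

\begin{proof}
 Consider the recursively presented algebra
$A=\boF[y_1,\dotsc,y_d]\times Q_h$.
 Each of the dimensions in question of a product of two algebras is
the maximum of the respective dimensions of the factors.
 For the polynomial algebra, all of them are equal to~$d$.
 By Lemmas~\ref{torus-lemma} and~\ref{infinite-sum-lemma}, we have
$\gd A_k=d$ and $\Hdim A_k=h$.
 If $h=\infty$, then $\HH_i(A_k)\ne0$ for all $i\ge2$.
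 It remains to apply Theorem~\ref{embedding-theorem}.
\end{proof}

\begin{cor} \label{tensor-cor}
 Over any field~$k$, there exist two finitely presented algebras of
global dimension\/~$3$ whose tensor product has infinite weak global
dimension.
\end{cor}

\begin{proof}
 Take $R_k$ and $R_k^\op$ from Theorem~\ref{main-theorem} with $d=3$
and $h=\infty$.
 By part~(c), we have $\Tor_i^{R_k\ot_kR_k^\op}(R_k,R_k)\ne0$ for all
$i\ge3$.
\end{proof}

\subsection{Extensions of the ground field}
 For the algebras of Theorem~\ref{main-theorem}, the global dimension
does not depend on the ground field.
 The embedding theorem also produces the opposite behavior, which is
impossible over a perfect field for finite-dimensional or finitely
generated commutative algebras.

\begin{ex} \label{field-extension-example}
 Let $A=\boF(z_1,z_2,\dotsc)$ be the field of rational functions in
countably many variables.
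 This is a recursively presented $\boF$-algebra.
 Let $R$ be its finitely presented $3$-thin extension.

 If $k$ is algebraic over $\boF$, then $A_k=k(z_1,z_2,\dotsc)$ is
a field, and therefore $\gd R_k\le3$.
 Now assume that $k$ has infinite transcendence degree over~$\boF$.
 For any $n\ge1$, choose algebraically independent elements
$c_1$,~\dots,~$c_n\in k$.
 The ring $A_k$ is the localization of $k[z_1,z_2,\dotsc]$ at
the nonzero polynomials with coefficients in~$\boF$.
 None of these polynomials vanishes after the substitution
$z_1=c_1$,~\dots, $z_n=c_n$.
 So the elements $z_i-c_i$ form a regular sequence in $A_k$ with
a nonzero quotient ring~$X$.
 The Koszul resolution shows that $\Tor_n^{A_k}(X,X)\simeq X\ne0$.
 Thus $\gd A_k=\infty$, and $\gd R_k=\infty$ by
Theorem~\ref{embedding-theorem}.

 In particular, for $\boF=\boQ$ we obtain a finitely presented algebra
of global dimension~$\le3$ over $\overline\boQ$ whose extension of
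scalars to $\mathbb C$ has infinite weak global dimension.
\end{ex}

\bigskip
\end{document}
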